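\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\UU}{{\mathcal U}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Or}{O}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{exmp}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title{Centres and symmetries of oriented matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a simple acyclic oriented matroid and let $\Gamma$ be a group of symmetries of $M$. Miyata conjectured that $M$ can be extended by a $\Gamma$-fixed element, as a point configuration is extended by its centroid. We show that this fails for every non-trivial finite group, and in every rank at least $4$. It does hold when $\Gamma$ centralizes an inversion. Our treatment of involutions rests on a centre theorem for solvable groups acting on complexes of oriented matroids.
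\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $M$ be an oriented matroid on a finite set $E$. A \emph{symmetry} of $M$ is a permutation of $E$ that preserves the set of covectors. Given a group $\Gamma$ of symmetries, a \emph{$\Gamma$-invariant extension} of $M$ is an oriented matroid $N$ on $E\cup\{p\}$ with the following properties: $N\setminus p=M$; the element $p$ is neither a loop nor a coloop; and each $\gamma\in\Gamma$ becomes a symmetry of $N$ when we put $\gamma p=p$.

If $M$ comes from a configuration of points and $\Gamma$ acts by affine maps, then the centroid gives such an extension. In general there is nothing to average. Even for a realizable oriented matroid, a symmetry need not be induced by an affine map of any realization \cite{RG}; for the corresponding phenomenon for polytopes, see \cite{BEK}. Miyata \cite{miyata} classified the symmetry groups of simple oriented matroids of rank~$3$ (see also \cite{GW}). To go further he introduced the \emph{fixed-point-admitting} property, which asks for an invariant extension. He used it as a hypothesis in his study of rank~$4$, and he conjectured that the symmetry group of every simple acyclic oriented matroid has it.

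Our first main result disproves this conjecture, and shows that no restriction on the abstract group can repair it.

\begin{thm}
\label{thm:main}
Every non-trivial finite group $\Gamma$ acts faithfully by symmetries on a simple acyclic oriented matroid that has no $\Gamma$-invariant extension. More precisely, the following hold:
\begin{itemize}
\item[(i)] Let $V$ be a Euclidean vector space of dimension $d\geq 3$. Let $\Gamma$ be a finite subgroup of $\Or(V)$ with $V^\Gamma=0$ and $-1\notin\Gamma$. Then there is such an oriented matroid of rank $d+1$.
\item[(ii)] For $\Gamma$ of order $2$, there is such an oriented matroid that is uniform, has rank $4$ and has $24$ elements.
\end{itemize}
\end{thm}

Part (i), applied to the standard representation of the symmetric group $S_{d+1}$, gives counterexamples in every rank at least $4$. There is also one of rank $4$ with only eight elements (Example~\ref{ex:cube}). We exclude all invariant extensions, so it makes no difference whether one further requires $N$ to be simple or acyclic.

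The hypothesis $-1\notin\Gamma$ reflects a real phenomenon. Call a symmetry $t$ of order $2$ of an acyclic oriented matroid an \emph{inversion} if the only covectors it fixes are the three constant sign vectors. The central symmetry of a centrally symmetric point configuration is an example. Our second main result establishes the conjecture in the presence of an inversion.

\begin{thm}
\label{thm:inversion}
Let $M$ be an acyclic oriented matroid of rank at least $3$, and let $\Gamma$ be a group of symmetries of $M$ that centralizes an inversion. Then $M$ has an acyclic $\Gamma$-invariant extension.
\end{thm}

For Theorems~\ref{thm:main}(ii) and \ref{thm:inversion} we look for a centre among the covectors, where one turns out to exist. A set of covectors cut out by sign conditions is a combinatorial convex set, namely a complex of oriented matroids, or COM, in the sense of Bandelt--Chepoi--Knauer \cite{BCK}. We show that a solvable group stabilizing such a set fixes an element of it.

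\begin{thm}
\label{thm:centre}
Let $\LL$ be a COM and let $\Gamma$ be a finite solvable group of signed permutations that stabilizes $\LL$. Then the set $\LL^\Gamma$ of fixed covectors is a COM. In particular, it is non-empty.
\end{thm}

The proof is an induction along a solvable series using Smith theory. This device is familiar from the solvable case of Tits' Centre Conjecture for spherical buildings; cf.\ \cite{serre}. Theorem~\ref{thm:centre} lets us pass from an invariant system of sign conditions to an invariant solution, and in this way we can locate a hypothetical fixed element.

The other ingredients also have a history. In Theorem~\ref{thm:main}(i) the symmetries force $p$ to lie on certain flats, and the final contradiction is the incidence argument behind the V\'amos matroid. Failures of such intersection properties for oriented matroids go back to Las Vergnas \cite{LV}; see \cite[Sec.\ 7.5]{OM}. In Theorem~\ref{thm:main}(ii) the element $p$ could lie anywhere on an axis, so we must exclude whole intervals of positions. We do this with a cycle of triangles, each lying above the next. Cycles of this kind occur in the non-Euclidean oriented matroid programs of Fukuda and Mandel \cite[Ch.\ 10]{OM} and in the work of Edelsbrunner \cite{edelsbrunner}. Both constructions use local perturbations of the kind studied by Fukuda--Tamura \cite{FT}.

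We leave two questions open. We do not know whether solvability is needed in Theorem~\ref{thm:centre}, nor whether Miyata's conjecture has a realizable counterexample.

Section~\ref{sec:prelims} fixes notation and records the standard facts that we use. Section~\ref{sec:centres} contains the proof of Theorem~\ref{thm:centre}, and Section~\ref{sec:proofs} contains the proofs of Theorems~\ref{thm:main} and \ref{thm:inversion}. In Section~\ref{sec:mediangle} we apply Theorem~\ref{thm:centre} to groups acting on mediangle graphs.

\section{Notation and preliminaries}
\label{sec:prelims}

All ground sets are finite. Our reference for oriented matroids is \cite{OM}. We write $\rk$ and $\cl$ for rank and closure in the underlying matroid.

\subsection{Covectors and COMs}

Let $X,Y\in\{+,-,0\}^E$. The composition $X\circ Y$ has entry $X_e$ if $X_e\neq0$, and entry $Y_e$ otherwise. We put $S(X,Y)=\{e\mid X_e=-Y_e\neq0\}$. Sign vectors are ordered componentwise, with $0<+$ and $0<-$.

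\begin{defn}
A \emph{COM} on $E$ is a non-empty set $\LL\subseteq\{+,-,0\}^E$, whose elements are called covectors, such that for all $X,Y\in\LL$:
\begin{itemize}
\item[(FS)] $X\circ(-Y)\in\LL$;
\item[(SE)] for each $e\in S(X,Y)$ there exists $Z\in\LL$ with $Z_e=0$ and $Z_f=(X\circ Y)_f$ for all $f\notin S(X,Y)$.
\end{itemize}
A \emph{fibre} of $\LL$ is the set of covectors taking prescribed values on a prescribed subset of $E$.
\end{defn}

It is immediate that a non-empty fibre is a COM. Every COM is closed under composition, since $X\circ Y=X\circ-(X\circ-Y)$. The COMs containing the zero vector are exactly the covector sets of oriented matroids \cite{BCK}. Signed permutations of $E$ act on sign vectors, and they preserve composition and the partial order.

\subsection{Chirotopes}

We use the following criterion \cite[Thm.\ 3.6.2]{OM}. An alternating map $\chi\colon E^r\to\{+,-,0\}$ is a chirotope if and only if its support is the set of bases of a matroid and, for all $\sigma\in E^{r-2}$ and $x_1,\dots,x_4\in E$, the three signs
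\begin{equation}
\label{eq:GP}
\chi(\sigma,x_1,x_2)\chi(\sigma,x_3,x_4),\quad
-\chi(\sigma,x_1,x_3)\chi(\sigma,x_2,x_4),\quad
\chi(\sigma,x_1,x_4)\chi(\sigma,x_2,x_3)
\end{equation}
either all vanish or include both $+$ and $-$. The condition is automatic if an element is repeated. A permutation of $E$ is a symmetry if and only if it takes $\chi$ to $\pm\chi$.

If $\{x_0,\dots,x_r\}$ has rank $r$, then the signed circuit that it contains is given, up to a global sign, by Cramer's rule:
\begin{equation}
\label{eq:cramer}
x_i\mapsto(-1)^i\chi(x_0,\dots,\widehat{x_i},\dots,x_r).
\end{equation}
An oriented matroid is \emph{acyclic} if every signed circuit has entries of both signs. It is equivalent to ask that $(+,\dots,+)$ be a covector.

Let $P$ be a finite subset of a real vector space $V$ that affinely spans $V$. We write $M_P$ for the oriented matroid of the vectors $(1,v)$ with $v\in P$, and $\chi_P$ for its chirotope. It is simple and acyclic of rank $\dim V+1$.

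A \emph{circuit-hyperplane} is a set that is both a circuit and a flat of rank $r-1$. It has $r$ elements. The next lemma is a special case of the local perturbations of \cite{FT}.

\begin{lem}
\label{lem:relax}
Let $Q$ be a circuit-hyperplane of an oriented matroid $M$ with chirotope $\chi$. Change $\chi$ on the orderings of $Q$, keeping it alternating, by giving it either non-zero value. The result is the chirotope of an oriented matroid $M'$. The rank functions of $M$ and $M'$ differ only at $Q$. If $M$ is acyclic then so is $M'$.
\end{lem}

\begin{proof}
The new support is the relaxation of the underlying matroid at $Q$. This is a matroid with the stated rank function, and its circuits are the circuits of $M$ other than $Q$ together with the sets $Q\cup\{e\}$ for $e\notin Q$ \cite[Sec.\ 1.5]{oxley}.

Suppose $Q$ occurs in an instance of \eqref{eq:GP} without repeated elements, say as $(\sigma,x_1,x_2)$. Then $x_3,x_4\notin Q$, so the second and third terms are non-zero and unchanged. They have opposite signs, because the first term vanishes for $\chi$. So the new map is a chirotope.

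By \eqref{eq:cramer}, the old circuits other than $Q$ keep their signs, and the new circuit on $Q\cup\{e\}$ restricts to the old signed circuit on $Q$. This gives the last assertion.
\end{proof}

Any other circuit-hyperplane of $M$ is still a circuit-hyperplane of $M'$. So the lemma can be applied to several circuit-hyperplanes in turn.

\subsection{Extensions}

Let $N$ be an extension of $M$ by an element $p$ that is not a coloop. Each cocircuit $X$ of $M$ extends to a unique cocircuit $(X,s(X))$ of $N$. The function $s$ is the \emph{localization} of $N$, and it determines $N$. The following result is due to Las Vergnas \cite{LV}; see \cite[Thm.\ 7.1.8]{OM}.

\begin{thm}
\label{thm:LV}
Let $s$ be a function from the cocircuits of $M$ to $\{+,-,0\}$ with $s(-X)=-s(X)$. Then $s$ is a localization if and only if its restriction to each contraction of $M$ of rank $2$ is a localization.
\end{thm}

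\begin{lem}
\label{lem:modular}
Let $S$ and $T$ be subsets of a matroid with $\rk S+\rk T=\rk(S\cup T)+\rk(S\cap T)$. If $p\in\cl S\cap\cl T$ then $p\in\cl(S\cap T)$.
\end{lem}

\begin{proof}
Apply submodularity of the rank to $S\cup\{p\}$ and $T\cup\{p\}$.
\end{proof}

\section{Centres in complexes of oriented matroids}
\label{sec:centres}

We attribute topological properties to a poset by way of its order complex. The following lemma is essentially \cite[Prop.\ 15]{BCK}. We include a proof because our COMs may have constant or parallel coordinates.

\begin{lem}
\label{lem:contractible}
Every COM is contractible as a poset.
\end{lem}

\begin{proof}
We use induction on the number of non-constant coordinates of $\LL$. If there are none then $\LL$ is a point. Otherwise let $e$ be one of them. By (FS) and (SE), the fibres $\LL^+$, $\LL^0$ and $\LL^-$ defined by the value at $e$ are all non-empty. They are contractible by induction.

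Let $X\in\LL^+\cup\LL^0$. The set $\{Y\in\LL^+\mid Y\geq X\}$ is a fibre of $\LL^+$, and it contains $X\circ T$ for any $T\in\LL^+$. So it too is contractible. By Quillen's fibre lemma \cite[Prop.\ 1.6]{quillen}, $\LL^+\cup\LL^0$ is contractible, and the same holds for $\LL^-\cup\LL^0$. The order complexes of these two posets cover that of $\LL$ and meet in that of $\LL^0$. The result follows.
\end{proof}

\begin{lem}
\label{lem:prime}
Let $g$ be a signed permutation that stabilizes a COM $\LL$. Suppose $g^\ell$ acts trivially on $\LL$ for some prime $\ell$. Then $\LL^g$ is a COM.
\end{lem}

\begin{proof}
Let $\Phi$ be a non-empty $g$-stable fibre of $\LL$. By Lemma~\ref{lem:contractible} and Smith theory \cite[Ch.\ III]{bredon}, the fixed poset $\Phi^g$ is acyclic modulo $\ell$. In particular, it is non-empty and connected. Taking $\Phi=\LL$, we see that $\LL^g\neq\emptyset$. Axiom (FS) clearly holds for $\LL^g$.

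For (SE), let $X,Y\in\LL^g$ and let $e\in S(X,Y)$. Let $\Phi$ be the set of covectors that agree with $X\circ Y$ outside $S(X,Y)$. This fibre is $g$-stable, and $\Phi^g$ contains $X\circ Y$ and $Y\circ X$. These two covectors have opposite signs at $e$, whereas comparable sign vectors never do. As $\Phi^g$ is connected, it contains a covector that vanishes at $e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:centre}]
We use induction on $|\Gamma|$. If $\Gamma\neq1$, choose a normal subgroup $\Gamma_0$ of prime index $\ell$ and an element $g\in\Gamma\setminus\Gamma_0$. Then $\LL^{\Gamma_0}$ is a $g$-stable COM on which $g^\ell$ acts trivially. Now apply Lemma~\ref{lem:prime}.
\end{proof}

Since non-empty fibres are COMs, we obtain the form of the theorem that is used below.

\begin{cor}
\label{cor:descent}
Let $\Gamma$ be a solvable group of symmetries of an oriented matroid $M$. Then:
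\begin{itemize}
\item[(i)] The $\Gamma$-fixed covectors form an oriented matroid $M^\Gamma$.
\item[(ii)] Every non-empty $\Gamma$-stable fibre of the covector set of $M$ contains a $\Gamma$-fixed covector.
\end{itemize}
\end{cor}

\section{Proofs of the main results}
\label{sec:proofs}

We need two lemmas that restrict the position of a fixed element. The first forces it to lie on a given flat.

\begin{lem}
\label{lem:force}
Let $V$ be a Euclidean vector space and let $g\in\Or(V)$ have finite order. Let $Z$ be a non-trivial irreducible $\langle g\rangle$-submodule of $V$, and put $U=Z^\perp$. Let $P\subseteq V$ be a finite $g$-stable set that affinely spans $V$. Let $M$ be an oriented matroid on $P$ of rank $\dim V+1$, with chirotope $\chi$, of which $g$ is a symmetry. Suppose $P$ contains an affine basis $B$ of $U$ such that $\chi=\chi_P$ on all tuples containing $B$. Then $p\in\cl(P\cap U)$ in every $\langle g\rangle$-invariant extension $N$ of $M$.
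\end{lem}

\begin{proof}
Put $F=P\cap U$. The hypothesis on $B$ implies that $M/F=M_P/F$. So the covectors of $M$ that vanish on $F$ are the sign vectors of the linear forms on $V/U\cong Z$. The contractions $M/F$ and $N/F$ both have rank $\dim Z$, which is $1$ or $2$.

Suppose $p$ is not a loop of $N/F$. If $\dim Z=1$, let $Y$ be the unique covector of $N/F$ with $Y_p=+$. Then $gY=Y$. If $\dim Z=2$, let $\pm Y$ be the two non-zero covectors of $N/F$ with $Y_p=0$. Then $gY=\pm Y$. In either case write $gY=\epsilon Y$.

As $p$ is not a coloop, the restriction of $Y$ to $P$ is the sign vector of a non-zero linear form $\phi$ on $Z$. Let $n$ be the order of $g$ and put $\psi=\sum_{i=0}^{2n-1}\epsilon^ig^i\phi$. All the summands have the same sign vector on $P$, so $\psi\neq0$. Moreover, $g\psi=\epsilon\psi$. This is impossible: $g$ acts as $-1$ on $Z$ in the first case, and it has no real eigenvalue on $Z$ in the second.
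\end{proof}

This is already enough for a small counterexample, which illustrates the proof of Theorem~\ref{thm:main}(i).

\begin{exmp}
\label{ex:cube}
Let $P=\{\pm1\}^3$, and let $\Gamma$ be the Klein four-group of half-turns about the coordinate axes. The four long diagonals of the cube are
\[
D_1=\{\pm(1,1,1)\},\quad D_2=\{\pm(1,1,-1)\},\quad D_3=\{\pm(1,-1,1)\},\quad D_4=\{\pm(1,-1,-1)\}.
\]
The group $\Gamma$ interchanges the circuit-hyperplanes $D_1\cup D_2$ and $D_3\cup D_4$, and the stabilizer of each acts on it by even permutations. So we can apply Lemma~\ref{lem:relax} to both and keep the chirotope $\Gamma$-invariant.

Suppose the resulting oriented matroid has a $\Gamma$-invariant extension. For $i\in\{1,2\}$ and $j\in\{3,4\}$, some element of $\Gamma$ stabilizes the plane spanned by $D_i\cup D_j$ and interchanges its two sides. Hence $p\in\cl(D_i\cup D_j)$ by Lemma~\ref{lem:force}. Lemma~\ref{lem:modular} now gives $p\in\cl D_1\cap\cl D_2$. But $D_1\cup D_2$ has become a basis, so $p$ is a loop, a contradiction.
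\end{exmp}

The second lemma excludes an open set of positions for the fixed element. To state it we construct a chirotope $\lambda$ of rank $4$ on $\ZZ/6\cup\{z\}$.

Let $v_0,\dots,v_5\in\RR^2$ be the vertices of a regular hexagon centred at $0$, in anticlockwise order. Start with the chirotope of the vectors
\[
k\mapsto(1,v_k,(-1)^k)\quad(k\in\ZZ/6),\qquad z\mapsto(0,0,0,1).
\]
The first six vectors represent an octahedron lying over the hexagon, and $z$ is the vertical direction. The only dependent $4$-sets are the three sets $\{k,k+1,k+3,k+4\}$, and these are circuit-hyperplanes. Use Lemma~\ref{lem:relax} to put
\[
\lambda(k,k+1,k+3,k+4)=-\qquad\text{for all }k\in\ZZ/6.
\]
This is consistent, because replacing $k$ with $k+3$ permutes the arguments evenly. The chirotope $\lambda$ is uniform, and $\lambda(a,b,c,z)$ is the orientation of the triangle $v_av_bv_c$.

Let $t$ be the involution $k\mapsto1-k$ of $\ZZ/6$. It is induced by a half-turn of the octahedron that reverses the vertical direction, and it also preserves the three new signs. Thus
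\begin{equation}
\label{eq:tlambda}
\lambda(ta,tb,tc,td)=\lambda(a,b,c,d),\qquad\lambda(ta,tb,tc,z)=-\lambda(a,b,c,z)
\end{equation}
for all $a,b,c,d\in\ZZ/6$.

\begin{lem}
\label{lem:block}
Let $\nu$ be a chirotope on $\ZZ/6\cup\{z,p\}$ that extends $\lambda$, and write $[a,b,c]=\nu(a,b,c,z)$. Suppose that
\begin{equation}
\label{eq:H}
\begin{aligned}
{}[k,k+1,p]&=[k,k+1,k+3]&&\text{for all $k$},\\
[k+1,k+4,p]&=[k+1,k+4,k]&&\text{for even $k$}.
\end{aligned}
\end{equation}
Then $\nu(ta,tb,tc,p)\neq\nu(a,b,c,p)$ for some $a,b,c\in\ZZ/6$.
\end{lem}

\begin{proof}
For a $3$-subset $\{a,b,c\}$ of $\ZZ/6$, put $u(\{a,b,c\})=\nu(a,b,c,p)[a,b,c]$. This does not depend on the order of $a,b,c$. Informally, it records whether $p$ lies above or below the plane through $a$, $b$ and $c$. For a fourth element $d\in\ZZ/6$, put
\[
\delta=\nu(a,b,c,d)[a,b,c],\qquad\tau=-\delta\,[a,b,p]\,[a,b,d].
\]
Apply \eqref{eq:GP} with $\sigma=(a,b)$ and $(x_1,x_2,x_3,x_4)=(c,d,z,p)$, and multiply each term by $[a,b,c][a,b,d]$. The three signs become $\tau$, $-u(\{a,b,d\})$ and $u(\{a,b,c\})$. Therefore
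\begin{equation}
\label{eq:imply}
\text{if $\tau=+$ and $u(\{a,b,c\})\geq0$, then $u(\{a,b,d\})>0$.}
\end{equation}
When $\tau=+$ we write $\{a,b,c\}\to\{a,b,d\}$.

Put $T_k=\{k,k+1,k+3\}$ and $T_k'=\{k,k+1,k+4\}$. We claim that $T_k\to T_k'\to T_{k+1}$ for all $k$.

For the first arrow, take $(a,b,c,d)=(k,k+1,k+3,k+4)$. Then $\delta=-$ by the definition of $\lambda$, and $[a,b,p]=[a,b,d]$ by \eqref{eq:H}. So $\tau=+$.

For the second arrow, take $(a,b,c,d)=(k+1,k+4,k,k+2)$. This $4$-set was not perturbed, so $\delta$ is the sign of the height of $d$ above the plane through $a,b,c$ in the octahedron. That plane passes through the origin, and $v_{k+2}=v_{k+1}-v_k$. Hence its height over $v_{k+2}$ is $-2(-1)^k$, and $\delta=(-1)^k$. If $k$ is even then $[a,b,p]=[a,b,k]=-[a,b,d]$ by \eqref{eq:H}. If $k$ is odd then \eqref{eq:H} for $k+3$ gives $[a,b,p]=[a,b,k+3]=[a,b,d]$. In both cases $\tau=+$, which proves the claim.

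The twelve triangles $T_k$ and $T_k'$ therefore form a directed cycle. By \eqref{eq:imply}, either $u$ is positive on all of them or it is negative on all of them. Now $tT_0=T_0'$. If the conclusion of the lemma were false, then \eqref{eq:tlambda} would give $u(T_0')=-u(T_0)$, a contradiction.
\end{proof}

We can now prove the main theorems.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
We first choose some subspaces of $V$. As $g$ runs over $\Gamma$, the non-trivial irreducible $\langle g\rangle$-submodules of $V$ span $V$, since the orthogonal complement of their sum is $V^\Gamma=0$. So there is a basis $z_1,\dots,z_d$ of $V$ such that each $z_i$ lies in a non-trivial irreducible $\langle g_i\rangle$-submodule $Z_i$, for some $g_i\in\Gamma$. Put $U_i=Z_i^\perp$. This is non-zero, as $d\geq3$. For a non-empty proper subset $I$ of $\{1,\dots,d\}$, put $K_I=\bigcap_{i\in I}z_i^\perp$. Let $\UU$ be the finite family consisting of the $U_i$ and the $K_I$. Let $L_1$ and $L_2$ be two distinct lines of the form $K_I$.

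No element $g\neq1$ of $\Gamma$ is a scalar. Hence a generic linear hyperplane $H$ has the following properties: $gH\neq H$ for all $g\neq1$, and no member of $\UU$ lies in any $gH$. Fix such an $H$. Choose a generic basis $a,b_1,\dots,b_{d-2}$ of $H$, and put
\[
b_{d-1}=-(b_1+\dots+b_{d-2}),\qquad Q_1=\{a,2a\},\qquad Q_2=\{b_1,\dots,b_{d-1}\},\qquad Q=Q_1\cup Q_2.
\]
Let $A_j$ be the linear span of $Q_j$. Then $Q_j$ is an affine basis of $A_j$, and $H=A_1\oplus A_2$. The unique affine dependence of $Q$ involves all of its $d+1$ points. Note that $H\cap(L_1+L_2)$ is a line, since $L_1\not\subseteq H$. So by genericity we may assume that $A_j\cap(L_1+L_2)=0$ for $j=1,2$. We may also assume that $Q\cap gH=\emptyset$ for all $g\neq1$.

For each $U\in\UU$, choose an affine basis $B_U$ of $U$ that avoids $\bigcup_{g\in\Gamma}gH$. Let $P$ be the union of the $\Gamma$-translates of $Q$ and of all the $B_U$. Then $P$ affinely spans $V$, we have $0\notin P$, and $P\cap gH=gQ$ for all $g\in\Gamma$. Thus the sets $gQ$ are $|\Gamma|$ distinct circuit-hyperplanes of $M_P$.

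Fix an ordering $(q_0,\dots,q_d)$ of $Q$, and use Lemma~\ref{lem:relax} to modify $\chi_P$ by putting $\chi(gq_0,\dots,gq_d)=\det g$ for each $g\in\Gamma$. We obtain a simple acyclic oriented matroid $M$ of rank $d+1$. Each $g\in\Gamma$ multiplies $\chi$ by $\det g$, so $\Gamma$ acts by symmetries, and it acts faithfully. Every subset of $P$ other than the sets $gQ$ has the same rank in $M$ as in $M_P$.

Suppose $M$ has a $\Gamma$-invariant extension. The sets $B_U$ meet no $gQ$, so Lemma~\ref{lem:force} gives $p\in\cl(P\cap U_i)$. As $U_i\subseteq K_{\{i\}}$, it follows that $p\in\cl(P\cap K_{\{i\}})$ for each $i$.

Let $I$ be non-empty, let $j\notin I$, and suppose $|I|+1<d$. The sets $P\cap K_I$ and $P\cap K_{\{j\}}$ have ranks $d-|I|+1$ and $d$. Their union has rank $d+1$, and their intersection $P\cap K_{I\cup\{j\}}$ has rank $d-|I|$. By Lemma~\ref{lem:modular} and induction on $|I|$, we get $p\in\cl(P\cap K_I)$ for every $I$. In particular, $p\in\cl(P\cap L_1)\cap\cl(P\cap L_2)$.

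Now fix $j\in\{1,2\}$ and put $m=\dim A_j$. The sets $Q_j\cup(P\cap L_1)$ and $Q_j\cup(P\cap L_2)$ both have rank $m+2$, and both have $p$ in their closure. Their union has rank $m+3$, and their intersection $Q_j$ has rank $m+1$. So $p\in\cl Q_j$ by Lemma~\ref{lem:modular}. Finally, $Q_1$ and $Q_2$ are disjoint, and their union is a basis of $M$. One more application of Lemma~\ref{lem:modular} shows that $p$ is a loop, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $W=W_+\oplus W_-$, where both summands are real planes, and let $t$ act as $\pm1$ on $W_\pm$. We cover $W_+\setminus\{0\}$ by three cones, and use one copy of $\lambda$ to exclude each cone.

\smallskip
\emph{Step 1: a vector configuration.} Consider the convex hexagon whose vertices, labelled by $0,\dots,5$, are
\begin{equation}
\label{eq:hexagon}
(2,-1),\quad(2,1),\quad(1,2),\quad(-2,1),\quad(-2,-1),\quad(1,-2).
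\end{equation}
Reflection in the first coordinate axis acts on the labels as $k\mapsto1-k$. Let $0<x<1$. The point $(x,0)$ is interior to the hexagon. It lies on the same side of the diagonal $\{1,4\}$ as vertex $0$, on the same side of $\{3,0\}$ as vertex $2$, and on the same side of $\{5,2\}$ as vertex $4$. In other words, it satisfies \eqref{eq:H} when the brackets are read as orientations in the plane.

Choose $w_1,w_2,w_3$ spanning $W_+$ with $w_1+w_2+w_3=0$, and read subscripts modulo $3$. Define a basis $e_j,f_j$ of $W_+$ by $w_j=e_j+\frac13f_j$ and $w_{j+1}=e_j+\frac23f_j$. Choose pairwise linearly independent vectors $y_1,y_2,y_3,y_1',y_2',y_3'\in W_-$, with the $y_j'$ small. Let $A_j$ be the set of six vectors $e_j+xf_j+yy_j$, where $(x,y)$ runs over \eqref{eq:hexagon}. We label $A_j$ by $\ZZ/6$, and note that it lies in the hyperplane $K_j=W_+\oplus\RR y_j$. Put
\[
R_j=\{w_j+y_j',\,w_j-y_j'\},\qquad R=R_1\cup R_2\cup R_3,\qquad E=A_1\cup A_2\cup A_3\cup R.
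\]
The set $E$ has $24$ elements and consists of twelve $t$-orbits. Fix $z_j\in A_{j+1}$, and let $\chi_0$ be the sign of the determinant on $W$. If the $y_j'$ are small enough, then the following hold:
\begin{itemize}
\item[(a)] There are signs $\epsilon_j$ such that $\chi_0(a,b,c,z_j)=\epsilon_j\lambda(a,b,c,z)$ for all $a,b,c\in A_j$.
\item[(b)] Each element of $R_j\cup R_{j+1}$, in the role of $p$, satisfies \eqref{eq:H} for the hexagon $A_j$ and the brackets $[a,b,c]=\chi_0(a,b,c,z_j)$.
\item[(c)] The $W_+$-components of $R_1,R_2,R_3$ positively span $W_+$, and every element of $E$ has non-zero $W_+$-component.
\end{itemize}

Each orbit has the form $\{w\pm\kappa y\}$, where $w\in W_+$, $\kappa\in\RR$, and $y$ is one of the six chosen vectors of $W_-$. Conditions (a)--(c) are open in these parameters. So after a small perturbation of the parameters we may also assume:
\begin{itemize}
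\item[(d)] Every $4$-subset of $E$ that is not contained in a single $A_j$ is a basis of $W$.
\end{itemize}
To justify this, we check that the determinant of such a subset is a non-zero polynomial in the parameters. The subset involves at least two of the six vectors $y$. If it consists of two orbits, then the claim is clear. If it contains exactly one orbit $\{w\pm\kappa y\}$, then we can specialize one of the other two elements to a vector of $W_-$ independent of $y$, and the last element to a vector of $W_+$ independent of $w$. If it contains no orbit, then we can specialize two elements to a basis of $W_-$ and the other two to a basis of $W_+$.

\smallskip
\emph{Step 2: the oriented matroid.} Define $\chi=\epsilon_j\lambda$ on $4$-tuples from $A_j$, and $\chi=\chi_0$ on all other $4$-tuples from $E$. By (d), $\chi$ is non-zero on every tuple of distinct elements.

We verify \eqref{eq:GP}. There is nothing to check unless $\sigma$ lies in some $A_j$, and then only the modification on that $A_j$ is involved. Let $m$ be the number of the $x_i$ outside $A_j$.
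\begin{itemize}
\item If $m=0$, the relation is one of those for $\lambda$.
\item If $m=1$, let $f$ be the element outside $A_j$. As $A_j$ lies in the hyperplane $K_j$, the function $\chi_0(\cdot,\cdot,\cdot,f)$ on $A_j^3$ equals $\pm\chi_0(\cdot,\cdot,\cdot,z_j)$. By (a), the relation is again one of those for $\lambda$, up to a global sign.
\item If $m=2$, exactly one term has been changed. That term vanishes for $\chi_0$, and the other two are non-zero by (d). So those two have opposite signs.
\item If $m\geq3$, no term has been changed.
\end{itemize}
Thus $\chi$ is the chirotope of a uniform oriented matroid $M$ of rank $4$. It is $t$-invariant, by \eqref{eq:tlambda} and because $t$ has determinant $1$ on $W$. Its restriction to $A_j\cup\{z_j\}$ is $\epsilon_j\lambda$.

\smallskip
\emph{Step 3: locating a fixed element.} Suppose $N$ is a $\langle t\rangle$-invariant extension of $M$. Let $N_0$ be the restriction of $N$ to $R\cup\{p\}$. The set $R$ has rank $4$, so $p$ is neither a loop nor a coloop of $N_0$.

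By Corollary~\ref{cor:descent}(i), the $t$-fixed covectors of $N_0$ form an oriented matroid $N_0^t$. Deleting $p$ from $N_0^t$ leaves the $t$-fixed covectors of the vector configuration $R$. By averaging, these are the sign vectors of the $t$-fixed linear forms on $W$. So $N_0^t\setminus p$ is the oriented matroid of rank $2$ realized by the $W_+$-components of the elements of $R$. The element $p$ is not a coloop of $N_0^t$, because no covector of $N_0$ has support $\{p\}$. It is not a loop either, by Corollary~\ref{cor:descent}(ii) applied to the fibre $\{X\mid X_p=+\}$.

Hence $N_0^t$ has rank $2$, and so it is realizable. By (c), the vectors that represent $R_1,R_2,R_3$ in a realization positively span the plane. The non-zero vector that represents $p$ therefore lies in the closed cone spanned by two of them. So there is an index $j$ such that every $t$-fixed covector of $N_0$ that is positive on $R_j\cup R_{j+1}$ is positive at $p$.

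The same then holds for every covector $X$ of $N$ that is positive on $R_j\cup R_{j+1}$. Indeed, the covectors of $N_0$ that agree with $X$ on $R_j\cup R_{j+1}\cup\{p\}$ form a non-empty $t$-stable fibre. By Corollary~\ref{cor:descent}(ii), this fibre contains a fixed covector, so $X_p=+$.

\smallskip
\emph{Step 4: the contradiction.} Let $\chi_N$ be the chirotope of $N$ that extends $\chi$. It is $t$-invariant, since $t$ takes it to $\pm\chi_N$ and preserves $\chi$. Let $\{a,b\}\subseteq A_j$ be a side or a long diagonal of the hexagon. Then $e\mapsto\chi_N(a,b,e,z_j)$ is a cocircuit of $N$. By (b), it has a constant non-zero sign on $R_j\cup R_{j+1}$, namely the sign prescribed by \eqref{eq:H}. By Step 3 it has the same sign at $p$. So the restriction of $\epsilon_j\chi_N$ to $A_j\cup\{z_j,p\}$ satisfies the hypotheses of Lemma~\ref{lem:block}. This contradicts the $t$-invariance of $\chi_N$.

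\smallskip
\emph{Step 5: acyclicity.} By (c), there is a $t$-fixed linear form $\phi$ that vanishes nowhere on $E$. Reorient $M$ on the elements where $\phi<0$, and negate the corresponding vectors. This set of elements is $t$-stable. So $t$ is still a symmetry, and there is still no invariant extension. Now $\phi$ is positive on all the vectors.

Suppose the reoriented $M$ has a positive circuit, with support $C$ of size $5$. If $C$ lies in no $A_j$, then $C$ spans $W$ by (d). Since $\chi$ agrees with $\chi_0$ wherever $\chi_0$ is non-zero, \eqref{eq:cramer} gives a non-trivial non-negative linear dependence among the vectors of $C$. If $C\subseteq A_j$, then $C$ contains a positive circuit of $M/z_j$. The restriction of $M/z_j$ to $A_j$ is realized by the vectors of $A_j$ in $K_j$, so again we get a non-trivial non-negative linear dependence. Both cases contradict the positivity of $\phi$. So the reoriented $M$ is acyclic, as required.
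\end{proof}

To deduce the first assertion of Theorem~\ref{thm:main}, it remains to treat groups $\Gamma$ of order at least $3$. Let $V$ be the sum of two copies of the augmentation ideal of $\RR\Gamma$. Then $\dim V\geq4$, the action is faithful, and $V^\Gamma=0$. Each $g\neq1$ has trace $-2$ on $V$, so no element acts as $-1$. Hence part (i) applies.

\begin{proof}[Proof of Theorem~\ref{thm:inversion}]
Let $t$ be the inversion. We claim that if $X$ is a covector and $X_a=X_b=0$, then $X_{ta}=X_{tb}$. Suppose not. After interchanging $a$ and $b$ and negating $X$ if necessary, we have $X_{ta}=+$ and $X_{tb}=\epsilon\neq+$. The covector $X\circ tX$ equals $+$ on $\{a,ta\}$ and equals $\epsilon$ on $\{b,tb\}$. So these conditions define a non-empty $t$-stable fibre. By Corollary~\ref{cor:descent}(ii), it contains a $t$-fixed covector. This covector is not constant, which contradicts the definition of an inversion.

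We may therefore define a function $s$ on the cocircuits of $M$ by
\[
s(X)=X_{ta},\qquad\text{where $a$ is any element with $X_a=0$.}
\]
Clearly $s(-X)=-s(X)$. Let $F$ be a flat of rank $\rk M-2$. As $\rk M\geq3$, we can choose $a\in F$. Then $s(X)=X_{ta}$ for all cocircuits $X$ that vanish on $F$. So on $M/F$ the function $s$ is the localization of a copy of $ta$, which may be a loop. By Theorem~\ref{thm:LV}, $s$ is the localization of an extension $N$ of $M$. Since $\Gamma$ commutes with $t$, the function $s$ is $\Gamma$-invariant, and so $\Gamma$ acts on $N$ by symmetries.

Finally, let $X$ be a non-negative cocircuit of $M$. It is not constant, so it is not fixed by $t$, and hence its zero set is not $t$-stable. Thus there exists $a$ with $X_a=0$ and $X_{ta}=+$, and so $s(X)=+$. As $M$ is acyclic, the composition of its non-negative cocircuits is $(+,\dots,+)$. The composition of their extensions is a covector of $N$ that is positive everywhere. So $N$ is acyclic, and in particular $p$ is not a loop.
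\end{proof}

\begin{rem}
The involution in Theorem~\ref{thm:main}(ii) is a combinatorial half-turn: its fixed covectors on $R$ form an oriented matroid of rank $2$. For an inversion the fixed covectors have rank $1$. So a single extra fixed dimension accounts for the difference between Theorems~\ref{thm:main}(ii) and \ref{thm:inversion}.
\end{rem}

\section{An application to mediangle graphs}
\label{sec:mediangle}

Genevois \cite{genevois} introduced mediangle graphs as a common generalization of median graphs and Cayley graphs of Coxeter groups. We refer to \cite{CGK} for the definition. A subgraph $H$ of a graph is \emph{antipodal} if every vertex $v$ of $H$ has a partner $\bar v$ such that $H$ is the union of the geodesics from $v$ to $\bar v$. In a bipartite mediangle graph, the antipodal subgraphs are the $1$-skeleta of the cells of the contractible complex built in \cite{CGK}.

We need the following results. The first two parts are from \cite[Thm.\ 2 and Sec.\ 2.2]{CGK}, and the third is from \cite{KM}.

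\begin{thm}
\label{thm:CGK}
\begin{itemize}
\item[(i)] A bipartite mediangle graph embeds isometrically in a hypercube, and its convex subgraphs are mediangle.
\item[(ii)] A finite bipartite mediangle graph is the tope graph of a simple COM.
\item[(iii)] In the tope graph of a COM, the antipodal subgraphs are exactly the subgraphs induced on the sets $\{T\mid T\geq X\}$ of topes, where $X$ is a covector.
\end{itemize}
\end{thm}

\begin{cor}
A finite solvable group $\Gamma$ acting on a bipartite mediangle graph stabilizes a cell.
\end{cor}

\begin{proof}
Let $H$ be the convex hull of an orbit of vertices. Only finitely many coordinates of the hypercube vary on the orbit, so $H$ is finite. By Theorem~\ref{thm:CGK}, $H$ is the tope graph of a simple COM $\LL$. The half-spaces of $H$ are determined by its metric, so $\Gamma$ acts by signed permutations on the ground set of $\LL$. It permutes the antipodal subgraphs of $H$, and hence it stabilizes $\LL$. By Theorem~\ref{thm:centre}, $\Gamma$ fixes a covector. The corresponding antipodal subgraph of $H$ is $\Gamma$-stable, and it is antipodal in the whole graph because $H$ is convex.
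\end{proof}

\end{document}
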